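\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{F-Purity as the Characteristic Varies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1976, Hochster and Roberts studied rings of characteristic zero through the F-purity of their reductions modulo $p$. We determine which sets of primes occur as the set of $p$ for which $R/pR$ is F-pure, where $R$ is a finitely generated $\Z$-algebra. They are exactly the sets defined by the solvability modulo $p$ of a linear system that can be generated in space $O(\log p)$. The Mersenne primes and the twin primes occur, and the complement of any set that occurs also occurs.

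Every such set is realized by an ideal all of whose initial ideals are squarefree, and also by a domain. It follows that dense F-pure type and open F-pure type are undecidable, even for Herzog ideals, and that testing F-purity in a fixed characteristic is PSPACE-complete. We also answer a question of De Stefani, Ma, and Varbaro on singular curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finitely generated $\Z$-algebra. For a prime $p$, the ring $R/pR$ is F-pure if its Frobenius endomorphism is a pure map. We call
\[
\Sigma(R):=\{p \text{ prime} \mid R/pR \text{ is F-pure}\}
\]
the \textbf{F-pure set} of $R$. The study of this set goes back to Hochster and Roberts \cite{HR}. One says that $R\otimes\Q$ has \textbf{dense F-pure type} if $\Sigma(R)$ is infinite, and \textbf{open F-pure type} if $\Sigma(R)$ contains all large primes. A normal $\Q$-Gorenstein ring of dense F-pure type is log canonical \cite{HW}, and the converse is conjectured; see \cite{Tak}. The familiar F-pure sets come from arithmetic geometry. The Fermat cubic gives the primes $p\equiv 1 \pmod 3$. A cone over an elliptic curve over $\Q$ gives, up to a finite set, the ordinary primes, and these have infinite complement \cite{Elk}. Brenner and Katzman \cite{BK} found that tight closure can likewise depend on a congruence class of $p$. This paper concerns the general problem.

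\begin{mainques}\label{q:sets}
Which sets of primes are F-pure sets?
\end{mainques}

For rings of combinatorial origin one might expect a simple answer. An ideal is called a \textbf{Herzog ideal} if it has a squarefree initial ideal. Such ideals define F-injective rings \cite{GM}, \cite{KV}, and binomial edge ideals are examples. Matsuda \cite{Mat} conjectured that every binomial edge ideal has open F-pure type. LaClair and McCullough \cite{LM} disproved this by showing that the F-pure set is empty for any graph with an asteroidal triple. De Stefani, Ma, and Varbaro asked the following.

\begin{mainques}[{\cite[Question 1.2]{DMV}}]\label{q:dmv}
Under what assumptions is a homogeneous ideal of open F-pure type if and only if it is a Herzog ideal after a change of variables?
\end{mainques}

\noindent They observe that Gorenstein Herzog ideals have open F-pure type and that a Herzog ideal defining a surface need not. They leave open the case of singular curves.

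We answer Question \ref{q:sets} completely, and the answer is the same for Herzog ideals as for all rings. Call a set of primes \textbf{linearly definable} if membership of $p$ is equivalent to the solvability over $\Fp$ of a linear system, of size polynomial in $p$, whose entries can be computed in space $O(\log p)$. See Definition \ref{def:lindef} for the precise statement.

\begin{mainthm}\label{thm:A}
For a set of primes $\Sigma$, the following are equivalent:
\begin{enumerate}
\item $\Sigma=\Sigma(R)$ for a finitely generated $\Z$-algebra $R$.
\item $\Sigma$ is linearly definable.
\item $\Sigma=\Sigma(\Z[X_1,\dots,X_N]/I)$, where $I$ is generated by forms of degree at most four that are signed sums of distinct squarefree monomials and that form a Gr\"obner basis over every field and for every monomial order.
\item $\Sigma=\Sigma(R)$ for a finitely generated $\Z$-algebra $R$ such that $R/pR$ is a domain for every prime $p$.
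\end{enumerate}
\end{mainthm}

In particular, every set of primes that can be recognized in linear space is an F-pure set (Corollary \ref{cor:linspace}). For example, there is a ring that is F-injective in every characteristic and F-pure exactly at the Mersenne primes. There is another that has dense F-pure type if and only if the twin prime conjecture holds.

Our second result shows that no decidable condition singles out the Herzog ideals of open F-pure type. In this sense Question \ref{q:dmv} admits no complete answer.

\begin{mainthm}\label{thm:B}
For ideals as in Theorem \ref{thm:A}(3), having dense F-pure type is $\Pi^0_2$-complete, and having open F-pure type is $\Sigma^0_2$-complete. In particular, neither property is decidable. Moreover, there is no computable function $b$ such that every such ideal $I$ of open F-pure type is F-pure in all characteristics $p>b(I)$.
\end{mainthm}

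In a single characteristic, F-purity is decidable by Fedder's criterion. Our construction determines the complexity of that problem.

\begin{mainthm}\label{thm:C}
Fix a prime $p$. Deciding whether a given list of forms over $\Fp$ of degree at most four defines an F-pure ring is PSPACE-complete. It remains so for reductions of ideals as in Theorem \ref{thm:A}(3).
\end{mainthm}

\noindent The simplest case of the construction also settles the question on curves: a Herzog ideal defining a projective curve need not be F-pure in any characteristic (Example \ref{ex:curve}).

The proofs use ideals generated by one polynomial together with some pairs of variables $x_b,y_b$. LaClair and McCullough \cite[Section 4]{LM} obstruct F-purity by testing Fedder's criterion against ideals of this shape. We show that each such ideal constrains only one ``marginal'' of a Frobenius splitting, and that marginals which agree on overlaps can always be glued. The marginals behave like laws of random variables, and we impose linear equations on their first moments. The main point is to prescribe a nonzero first moment while allowing the moments of orders $2,\dots,p-1$ to vanish. The resulting equations can then simulate counter machines.

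Section \ref{sec:background} contains the background. In Section \ref{sec:class}, we prove Theorem \ref{thm:A}, assuming the construction carried out in Sections \ref{sec:marginals}, \ref{sec:systems}, and \ref{sec:machines}. Section \ref{sec:apps} contains the applications, including Theorems \ref{thm:B} and \ref{thm:C}, and Section \ref{sec:questions} lists some remaining questions.

\section{Background}\label{sec:background}

\subsection{Fedder's Criterion}

A \textbf{splitting} of a ring of characteristic $p$ is an additive map $\varphi$ from the ring to itself with $\varphi(1)=1$ and $\varphi(f^pg)=f\varphi(g)$ for all $f,g$. A finitely generated $\Fp$-algebra is F-pure if and only if it has a splitting \cite{HR}. We regard the zero ring as F-pure.

Let $P=\Fp[X_1,\dots,X_N]$. Let $\Phi\colon P\to P$ be the linear map that sends $(X_1\cdots X_N)^{p-1}X^{p\alpha}$ to $X^\alpha$ and kills all other monomials. For an ideal $I$, let $I^{[p]}$ be the ideal generated by the $p$-th powers of its elements.

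\begin{thm}[{\cite[Lemma 1.6, Theorem 1.12]{Fed}}]\label{thm:fedder}
Let $I\subseteq P$ be an ideal.
\begin{enumerate}
\item $P/I$ is F-pure if and only if $\Phi(u)\equiv 1 \pmod I$ for some $u\in I^{[p]}:I$.
\item Suppose that $I$ is proper and homogeneous for an $\N^r$-grading in which the degree of each variable is a standard basis vector. Then $P/I$ is F-pure if and only if $I^{[p]}:I$ contains a homogeneous element $u$ in which $(X_1\cdots X_N)^{p-1}$ has coefficient $1$.
\end{enumerate}
\end{thm}

The condition in (2) is usually written $I^{[p]}:I\not\subseteq(X_1^p,\dots,X_N^p)$. To obtain our form, multiply a witness by a suitable term and take a homogeneous component. In the situation of (2), the map $f\mapsto\Phi(uf)$ is a splitting of $P$ that maps $I$ into $I$.

We also need a degree bound for linear systems.

\begin{thm}[Hermann \cite{Her}; see {\cite[Section 3]{Asch}}]\label{thm:hermann}
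Consider a system of $M$ linear equations over a polynomial ring in $N$ variables over a field. Suppose that the coefficients and constant terms have degree at most $D$, where $D\geq1$. If the system has a solution, then it has one of degree at most $(2MD)^{2^N}$.
\end{thm}

\subsection{Linearly Definable Sets}

All Turing machines are deterministic, and they read and write integers in binary.

\begin{defn}\label{def:lindef}
A set of primes $\Sigma$ is \textbf{linearly definable} if there are an integer $d\geq1$ and matrices
\[
A_n=\bigl(a_n(i,j)\bigr)_{0\leq i,j<n^d}\qquad(n\geq2)
\]
with entries in $\{0,\dots,n-1\}$ such that:
\begin{enumerate}
\item some Turing machine computes $a_n(i,j)$ from $(n,i,j)$ in space $O(\log n)$, and
\item a prime $p$ lies in $\Sigma$ if and only if $A_p\xi=0$ has a solution $\xi=(\xi_j)$ over $\Fp$ with $\xi_0=1$.
\end{enumerate}
\end{defn}

Column $0$ plays the role of the constant terms. Rectangular systems of polynomial size are covered as well, since they can be padded with zeros.

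\section{The Classification of F-Pure Sets}\label{sec:class}

This section proves the two direct implications in Theorem \ref{thm:A} and then assembles the proof of the theorem.

\begin{prop}\label{prop:necessary}
Every F-pure set is linearly definable.
\end{prop}

\begin{proof}
Let $R=\Z[X_1,\dots,X_N]/(f_1,\dots,f_m)$, and let $D\geq1$ bound the degrees of the $f_i$. By Theorem \ref{thm:fedder}(1), $p\in\Sigma(R)$ if and only if there are $u,h_{ij},h_j\in P$ with
\begin{equation}\label{eq:fedder}
f_iu=\sum_j h_{ij}\,f_j(X_1^p,\dots,X_N^p)\quad(1\leq i\leq m),
\qquad \Phi(u)+\sum_jh_jf_j=1.
\end{equation}
Write $u=\sum_\alpha u_\alpha^pX^\alpha$ and $h_{ij}=\sum_\alpha h_{ij\alpha}^pX^\alpha$, where $\alpha$ runs over $\{0,\dots,p-1\}^N$. Then \eqref{eq:fedder} becomes a system of $mp^N+1$ linear equations over $P$ in the unknowns $u_\alpha,h_{ij\alpha},h_j$, with coefficients of degree at most $D$. By Theorem \ref{thm:hermann}, there is a constant $e$, independent of $p$, such that we may require $u,h_{ij},h_j$ to have degree less than $p^e$.

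Now compare coefficients in \eqref{eq:fedder}. This gives a linear system over $\Fp$ whose rows and columns are indexed by a label from a fixed finite set and an exponent vector with entries bounded by a fixed power of $p$. Up to sign, each entry is $0$, $1$, or a coefficient of some $f_j$. One finds the entry by adding and comparing exponent vectors and multiplying them by $p$. This recipe makes sense with any $n\geq2$ in place of $p$, and it runs in space $O(\log n)$. Reducing the entries modulo $n$ gives the matrices $A_n$.
\end{proof}

The next result passes from an ideal to a domain by gluing. In odd characteristic, Rees-like algebras serve the same purpose \cite{MMM}.

\begin{prop}\label{prop:domain}
Let $I$ be a proper homogeneous ideal of $S=\Z[X_1,\dots,X_N]$ such that $S/I$ is torsion-free over $\Z$. Then
\[
R:=\{f\in S[w]\mid f(0)\equiv f(1) \bmod I\}
\]
is a finitely generated $\Z$-algebra, every $R/pR$ is a domain, and $\Sigma(R)=\Sigma(S/I)$.
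\end{prop}

\begin{proof}
We have $R=S\oplus Iw\oplus w(w-1)S[w]$. Hence $R$ is generated over $S$ by $w(w-1)$, $w^2(w-1)$, and the products of $w$ with generators of $I$. The exact sequence $0\to R\to S[w]\to S/I\to0$ given by $f\mapsto f(1)-f(0)$ remains exact modulo $p$. So $\bar R:=R/pR$ is the subring of $P[w]$ defined by the same congruence, and it is a domain.

Suppose that $P/IP$ is F-pure, and choose a splitting $\varphi$ of $P$ that preserves $IP$. Let $\psi$ be the splitting of $\Fp[w]$ given by $h\mapsto\Phi\bigl((w(w-1))^{p-1}h\bigr)$. It preserves $(w)$ and $(w-1)$. The splitting $\theta=\varphi\otimes\psi$ of $P[w]$ therefore satisfies $\theta(f)(0)=\varphi(f(0))$ and $\theta(f)(1)=\varphi(f(1))$, so it restricts to $\bar R$.

Conversely, let $\theta$ be a splitting of $\bar R$. It extends to the fraction field, which contains $w$. The kernel of the surjection $\bar R\to P/IP$, $f\mapsto f(0)$, is $\mathfrak c=\{f\in\bar R\mid fP[w]\subseteq\bar R\}$. For $f\in\mathfrak c$ and $h\in P[w]$, we have $h\theta(f)=\theta(h^pf)\in\bar R$. Thus $\theta(\mathfrak c)\subseteq\mathfrak c$, and $\theta$ induces a splitting of $P/IP$.
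\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:necessary} is $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ follows from Theorem \ref{thm:simulate}, Theorem \ref{thm:encode}, and Lemma \ref{lem:groebner} below. For $(3)\Rightarrow(4)$, fix a monomial order. The initial ideal of $I$ is the same over every field, and hence so is the Hilbert function. The graded pieces of $\Z[X_1,\dots,X_N]/I$ are therefore free abelian groups, and Proposition \ref{prop:domain} applies. The implication $(4)\Rightarrow(1)$ is trivial.
\end{proof}

\section{Fedder's Criterion and Marginals}\label{sec:marginals}

We now introduce the rings used in the construction and describe exactly when they are F-pure.

\begin{setup}\label{setup}
Let $B$ be a finite set. Grade $\Z[x_b,y_b\mid b\in B]$ by $\N^B$, giving $x_b$ and $y_b$ the $b$-th basis vector as their degree. A \textbf{constraint} is a pair $(T,g)$, where $T\subseteq B$ and $g$ is a nonconstant homogeneous polynomial in the variables indexed by $T$. We require that $g$ have coefficients $\pm1$ and degree at most one in each pair $x_b,y_b$. Given constraints $(T_1,g_1),\dots,(T_m,g_m)$, take new variables $t_1,\dots,t_m$ and put
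\[
K_j:=(g_j)+(x_b,y_b\mid b\notin T_j),\qquad
I:=(t_it_j\mid i<j)+\sum_{j=1}^m t_jK_j .
\]
Let $R:=\Z[x,y,t]/I$.
\end{setup}

\begin{lem}\label{lem:groebner}
The listed generators of $I$ involve only squarefree monomials. They form a Gr\"obner basis over every field and for every monomial order.
\end{lem}

\begin{proof}
The first claim is clear. Take two generators. If together they involve two different variables $t_i$ and $t_j$, then every term of their S-polynomial is divisible by $t_it_j$. Otherwise they are $t_jf$ and $t_jf'$, where $f$ and $f'$ are generators of $K_j$ in disjoint sets of variables. In both cases the S-polynomial reduces to zero.
\end{proof}

Fix a prime $p$, and put $s_b:=x_b/y_b$ and $\omega_T:=\prod_{b\in T}x_by_b$. Let $L_T$ be the $\Fp$-span of the Laurent monomials in the $s_b$, $b\in T$, whose exponents all lie in $[1-p,p-1]$. Multiplication by $\omega_T^{p-1}$ identifies $L_T$ with the space of forms of degree $2p-2$ in each pair $x_b,y_b$ with $b\in T$.

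\begin{defn}
Let $U\in L_B$. The \textbf{marginal} $U_T\in L_T$ is the sum of the terms of $U$ that involve no $s_b$ with $b\notin T$. In particular, $U_\varnothing$ is the constant term. We say that $U$ \textbf{satisfies} the constraint $(T,g)$ if $g^{p-1}$ divides the polynomial $\omega_T^{p-1}U_T$.
\end{defn}

We use three kinds of constraints.
\begin{itemize}
\item $U$ satisfies $(T,x_b)$ if and only if $U_T$ has no negative powers of $s_b$.
\item $U$ satisfies $(T,y_b)$ if and only if $U_T$ has no positive powers of $s_b$.
\item Suppose that no variable divides $g$, and let $\bar g$ be its dehomogenization, a polynomial in the $s_b$. Then $U$ satisfies $(T,g)$ if and only if $\bar g^{\,p-1}$ divides $U_T$ in the Laurent polynomial ring.
\end{itemize}
In the last case we write the constraint as $(T,\bar g)$. For example, $s_a-s_b-s_c$ stands for $x_ay_by_c-y_ax_by_c-y_ay_bx_c$.

\begin{prop}\label{prop:criterion}
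In Setup \ref{setup}, the ring $R/pR$ is F-pure if and only if some $U\in L_B$ with $U_\varnothing=1$ satisfies all of the constraints.
\end{prop}

\begin{proof}
The ideal $I$ is homogeneous for the $\N^B\times\N^m$-grading in which each $t_j$ has its own degree. Put $t=t_1\cdots t_m$. By Theorem \ref{thm:fedder}(2), $R/pR$ is F-pure if and only if there is $U\in L_B$ with $U_\varnothing=1$ such that $u:=\omega_B^{p-1}U$ satisfies $ut^{p-1}I\subseteq I^{[p]}$.

We always have $ut^{p-1}t_it_j\in I^{[p]}$. The only generators of $I^{[p]}$ whose degree in the variables $t_i$ is at most that of $t^{p-1}t_j$ are those of $t_j^pK_j^{[p]}$. Hence $ut^{p-1}I\subseteq I^{[p]}$ if and only if $uK_j\subseteq K_j^{[p]}$ for every $j$.

Fix $j$, and drop it from the notation. A term of $U$ that involves $s_b$ gives a term of $u$ divisible by $x_b^p$ or $y_b^p$. Thus
\[
u\equiv\omega_{B\smallsetminus T}^{p-1}\cdot\bigl(\omega_T^{p-1}U_T\bigr)
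\pmod{(x_b^p,y_b^p\mid b\notin T)}.
\]
It follows that $ux_b$ and $uy_b$ lie in $K^{[p]}$ for $b\notin T$, and that $ug\in K^{[p]}$ if $U$ satisfies $(T,g)$. Conversely, suppose that $ug\in K^{[p]}$. Taking the coefficient of $\omega_{B\smallsetminus T}^{p-1}$ gives $g\,\omega_T^{p-1}U_T\in(g^p)$. So $U$ satisfies $(T,g)$.
\end{proof}

\begin{ex}\label{ex:curve}
Let $B$ have one element, and take the constraints $(B,x)$, $(B,y)$, and $(B,x-y)$. Then
\[
I=\bigl(t_1t_2,\ t_1t_3,\ t_2t_3,\ t_1x,\ t_2y,\ t_3(x-y)\bigr)
\]
defines a connected union of four lines in $\mathbb P^4$. It is a Herzog ideal by Lemma \ref{lem:groebner}. No nonzero binary form of degree $2p-2$ is divisible by $(xy(x-y))^{p-1}$, so $\Sigma(R)$ is empty. This answers negatively the question on singular curves in \cite[Remark 3.2]{DMV}.
\end{ex}

The next lemma is the analogue of a fact from probability: consistent marginals always come from a signed measure \cite{Kel}, \cite{AB}.

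\begin{lem}[Gluing]\label{lem:gluing}
Let $\mathcal T$ be a collection of subsets of $B$, and let $U^T\in L_T$ for each $T\in\mathcal T$. Suppose that $(U^T)_{T\cap T'}=(U^{T'})_{T\cap T'}$ for all $T,T'\in\mathcal T$. Then there is $U\in L_B$ with $U_T=U^T$ for all $T\in\mathcal T$.
\end{lem}

\begin{proof}
Consider a Laurent monomial. If the indices of its variables all lie in some $T\in\mathcal T$, give it the coefficient that it has in $U^T$. By hypothesis, this does not depend on $T$. Give all other monomials the coefficient zero.
\end{proof}

\section{Encoding Linear Equations}\label{sec:systems}

Here we choose constraints that force the first moments of $U$ to solve a prescribed system of equations. Only Definition \ref{def:elementary} and Theorem \ref{thm:encode} are needed later.

\begin{defn}\label{def:elementary}
An \textbf{elementary system} consists of variables $z_1,\dots,z_k$, finitely many unknown polynomials $v_a$ for $a\in V$, and finitely many conditions of the following types:
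\begin{enumerate}[label=(C\arabic*)]
\item $v_a=v_b+v_c$;
\item $v_a=\zeta v_b$, where $\zeta\in\{1,z_1,\dots,z_k\}$;
\item $v_a=1$;
\item $v_a$ does not involve $z_i$.
\end{enumerate}
A solution in $\Fp[z_1,\dots,z_k]$ is \textbf{$p$-bounded} if every $v_a$ has degree at most $p-1$ in each $z_i$.
\end{defn}

An unknown may be repeated within a condition. In particular, $v_a=0$ is expressed by $v_a=v_a+v_a$.

\begin{thm}\label{thm:encode}
From an elementary system one can construct, in polynomial time, constraints $(T_j,g_j)$ with $\deg g_j\leq3$ that have the following property. For every prime $p$, the ring $R/pR$ of Setup \ref{setup} is F-pure if and only if the system has a $p$-bounded solution.
\end{thm}

\subsection{The Constraints}

We first normalize the system. In each condition of type (C1)--(C3), replace every occurrence of an unknown by a new unknown, and add a condition of type (C2) equating the new unknown with the old one. This does not affect the existence of $p$-bounded solutions. Afterwards, the unknowns in any one condition are distinct, and two conditions share at most one unknown.

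Let $B=Z\sqcup V\sqcup W$. Here $Z=\{1,\dots,k\}$, and we identify $s_i$ with $z_i$ for $i\in Z$. The set $W$ consists of two new indices $a',a''$ for each condition $v_a=1$. For $C\subseteq V\cup W$, write $[C]:=Z\cup C$, and omit braces when listing the elements of $C$. We impose the following constraints.
\begin{enumerate}[label=(\roman*)]
\item $(Z,x_i)$ and $(Z,y_i)$ for $i\in Z$.
\item $([a],y_a)$ for $a\in V\cup W$, and $([a],x_i)$ for $a\in V$ and $i\in Z$.
\item For each condition (C1): $([a,b,c],\,s_a-s_b-s_c)$.
\item For each condition (C2): $([a,b],\,s_a-\zeta s_b)$.
\item For each condition (C3): $([a'],\,s_{a'}-1)$, $([a''],\,x_{a''})$, and $([a,a',a''],\,s_a-s_{a'}-s_{a''})$.
\item For each condition (C4): $([a],y_i)$.
\end{enumerate}
Each of these has degree at most three after homogenization. By Proposition \ref{prop:criterion}, Theorem \ref{thm:encode} follows from the next two lemmas.

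\subsection{From a Splitting to a Solution}

\begin{lem}\label{lem:sound}
If some $U\in L_B$ with $U_\varnothing=1$ satisfies \textup{(i)--(vi)}, then the system has a $p$-bounded solution.
\end{lem}

\begin{proof}
By (i), we have $U_Z=1$. By (ii), for each $a\in V\cup W$ there is $v_a\in L_Z$ with
\[
U_{[a]}=1+v_as_a^{-1}+(\text{terms in } s_a^{-2},\dots,s_a^{1-p}).
\]
For $a\in V$, (ii) also shows that $v_a$ is a polynomial, and it has degree at most $p-1$ in each $z_i$. The conditions (C4) hold by (vi).

Let $C\subseteq V\cup W$, and let $\bar g=\lambda_0+\sum_{a\in C}\lambda_as_a$ have coefficients in $\Fp[z]$, at least two of which are nonzero. We claim that
\begin{equation}\label{eq:moment}
\bar g^{\,p-1}\mid U_{[C]}\quad\Longrightarrow\quad
\delta:=\lambda_0+\sum_{a\in C}\lambda_av_a=0 .
\end{equation}
Let $\kappa$ be the linear map on Laurent polynomials in the $s_b$, $b\in B$, that sends $s^{p\alpha}$ to $s^\alpha$ and kills all other monomials. It satisfies $\kappa(f^ph)=f\kappa(h)$.

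Let $h\in\Fp[z^{\pm1}]$ and $a\in C$. No nonzero exponent in $U_{[C]}$ is divisible by $p$, and the exponents of $s_a$ in $s_aU_{[a]}$ lie in $[2-p,1]$. Therefore
\[
\kappa(hU_{[C]})=\kappa(h),\qquad
\kappa(hs_aU_{[C]})=\kappa(hs_aU_{[a]})=\kappa(hv_a).
\]
Applying these formulas with $h\lambda_0$ and $h\lambda_a$ in place of $h$, we obtain
\[
\kappa(h\bar gU_{[C]})=\kappa(h\delta).
\]
The left side is a multiple of $\bar g$, because $\bar g^{\,p}$ divides $\bar gU_{[C]}$. A nonzero multiple of $\bar g$ involves at least two distinct monomials in the $s_a$, $a\in C$, whereas the right side lies in $\Fp[z^{\pm1}]$. Hence $\kappa(h\delta)=0$ for every $h$. Taking $h=z^{-\alpha}$ and reading off the constant term shows that $z^\alpha$ has coefficient zero in $\delta$. This proves \eqref{eq:moment}.

Applied to (iii) and (iv), the claim gives the conditions (C1) and (C2). For a condition (C3), the three constraints in (v) give $v_{a'}=1$, $v_{a''}=0$, and $v_a=v_{a'}+v_{a''}=1$.
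\end{proof}

\subsection{From a Solution to a Splitting}

\begin{lem}\label{lem:complete}
If the system has a $p$-bounded solution $(v_a)$, then some $U\in L_B$ with $U_\varnothing=1$ satisfies \textup{(i)--(vi)}.
\end{lem}

\begin{proof}
We prescribe a marginal $U^T$ for each set $T$ that occurs in a constraint. We use the identity $(1-X)^{p-1}=\sum_{\nu=0}^{p-1}X^\nu$ throughout. Put
\begin{equation}\label{eq:small}
U^Z=1,\qquad U^{[a]}=1+v_as_a^{-1}\ \ (a\in V),\qquad
U^{[a']}=(1-s_{a'}^{-1})^{p-1},\qquad U^{[a'']}=1 .
\end{equation}
These satisfy (i), (ii), (vi), and the first two constraints in (v). Each has marginal $1$ on $Z$.

There remains one set for each condition of type (C1)--(C3). By our normalization, two such sets meet in $Z$ or in a set $[a]$. By Lemma \ref{lem:gluing}, it suffices to find for each remaining set $T$ an element of $L_T$ that satisfies its constraint and has the marginals \eqref{eq:small}.

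Write $\CT(f)$ for the sum of the terms of $f$ that involve only the $z_i$. If $\ell$ and $H$ are Laurent polynomials that do not involve $s_a$, then
\begin{equation}\label{eq:graph}
H\cdot(1-\ell s_a^{-1})^{p-1}=\sum_{\nu=0}^{p-1}\ell^\nu H\,s_a^{-\nu}
\end{equation}
is divisible by $(s_a-\ell)^{p-1}$. Its part free of $s_a$ is $H$, and its marginal on $[a]$ is $\sum_\nu\CT(\ell^\nu H)s_a^{-\nu}$.

\underline{Case 1}. For $v_a=v_b+v_c$, use \eqref{eq:graph} with
\[
\ell=s_b+s_c,\qquad H=1+v_bs_b^{-1}+v_cs_c^{-1}.
\]
The result lies in $L_{[a,b,c]}$ and has the required marginals on $[b]$ and $[c]$. Moreover, $\CT(\ell^\nu H)$ equals $1$ for $\nu=0$, equals $v_b+v_c=v_a$ for $\nu=1$, and vanishes for $\nu\geq2$.

\underline{Case 2}. For $v_a=\zeta v_b$, use \eqref{eq:graph} with $s_b$ in place of $s_a$, and with
\[
\ell=\zeta^{-1}s_a,\qquad H=1+v_as_a^{-1}.
\]
The exponents of each $z_i$ lie in $[0,p-1]$ for $H$ and in $[1-p,0]$ for $\ell^\nu$. So the result lies in $L_{[a,b]}$. Its marginal on $[a]$ is $H$, and its marginal on $[b]$ is $1+\zeta^{-1}v_as_b^{-1}=U^{[b]}$.

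\underline{Case 3}. For $v_a=1$, use \eqref{eq:graph} with
\[
\ell=s_{a'}+s_{a''},\qquad
H=\sum_{\nu=0}^{p-1}s_{a'}^{-\nu}-\sum_{\nu=2}^{p-1}\frac1\nu\,s_{a'}^{1-\nu}s_{a''}^{-1}.
\]
All exponents lie in $[1-p,0]$ for $H$ and in $[0,p-1]$ for $\ell^\nu$, so the result lies in $L_{[a,a',a'']}$. Every term of the second sum involves both $s_{a'}$ and $s_{a''}$. Hence the marginals on $[a']$ and $[a'']$ are those in \eqref{eq:small}. Finally, $\CT(\ell^\nu H)=1$ for $\nu=0,1$, and
\[
\CT(\ell^\nu H)=1-\nu\cdot\frac1\nu=0\qquad(2\leq\nu\leq p-1).
\]
So the marginal on $[a]$ is $1+s_a^{-1}=U^{[a]}$.
\end{proof}

\section{Counter Machines}\label{sec:machines}

It remains to express a linearly definable set by an elementary system. As in the work of Mayr and Meyer \cite{MM}, we store the counters of a machine as exponents. The conditions (C4) provide the tests for zero.

\begin{defn}
A \textbf{counter machine} has $k$ counters with values in $\N$ and finitely many states. Three of the states are called start, accept, and reject. The machine halts at accept and at reject. Every other state $q$ carries one instruction of one of two kinds:
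\begin{enumerate}
\item add $1$ to counter $i$ and go to $q'$;
\item if counter $i$ is zero, go to $q'$; otherwise subtract $1$ from it and go to $q''$.
\end{enumerate}
A \textbf{configuration} is a state together with a vector in $\N^k$. The machine computes the partial map $\mu$ on $\N^k$ with $\mu(\alpha)=\beta$ when the run from $(\mathrm{start},\alpha)$ ends at $(\mathrm{accept},\beta)$. We let $\mu_*$ be the linear endomorphism of $\Fp[z_1,\dots,z_k]$ that sends $z^\alpha$ to $z^{\mu(\alpha)}$, or to $0$ if $\mu(\alpha)$ is undefined.
\end{defn}

\begin{lem}\label{lem:flow}
From a counter machine computing $\mu$ one can construct, in polynomial time, an elementary system with distinguished unknowns $v_{\mathrm{in}}$ and $v_{\mathrm{out}}$ such that the following hold for every prime $p$.
\begin{enumerate}
\item Every solution over $\Fp$ satisfies $v_{\mathrm{out}}=\mu_*v_{\mathrm{in}}$.
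\item Let $v\in\Fp[z]$. Suppose that for every monomial $z^\alpha$ of $v$, the run from $(\mathrm{start},\alpha)$ halts and keeps all counters at most $p-1$. Then there is a $p$-bounded solution with $v_{\mathrm{in}}=v$.
\end{enumerate}
\end{lem}

\begin{proof}
Take an unknown $\chi_q$ for each state $q$. If $q$ carries an instruction of the first kind, impose $\chi_q'=z_i\chi_q$, and say that $\chi'_q$ is sent to $q'$. If $q$ carries one of the second kind, impose
\[
\chi_q=\chi_q'+z_i\chi_q'',\qquad \chi_q' \text{ does not involve } z_i,
\]
and say that $\chi_q'$ is sent to $q'$ and $\chi_q''$ to $q''$. Require each $\chi_q$ to equal the sum of the unknowns sent to $q$, plus $v_{\mathrm{in}}$ if $q$ is the start state. Put $v_{\mathrm{out}}=\chi_{\mathrm{accept}}$. Introducing unknowns for the products $z_i\chi_q''$ and for partial sums makes the system elementary.

For a configuration $\gamma=(q,\alpha)$, let $\chi(\gamma)$ be the coefficient of $z^\alpha$ in $\chi_q$. Let $\iota(\gamma)$ be the coefficient of $z^\alpha$ in $v_{\mathrm{in}}$ if $q$ is the start state, and $0$ otherwise. Both functions have finite support. The system says precisely that
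\begin{equation}\label{eq:flow}
\chi(\gamma)=\iota(\gamma)+\sum_{\gamma'\to\gamma}\chi(\gamma')\qquad\text{for all }\gamma,
\end{equation}
where $\gamma'\to\gamma$ means that one step leads from $\gamma'$ to $\gamma$.

(1) Fix $\beta$, and sum \eqref{eq:flow} over the set $\Gamma$ of configurations whose run ends at $(\mathrm{accept},\beta)$. The configurations $\gamma'$ that appear on the right are the elements of $\Gamma$ other than $(\mathrm{accept},\beta)$, each occurring once. After cancelling, we get $\chi(\mathrm{accept},\beta)=\sum_{\gamma\in\Gamma}\iota(\gamma)$. This is the coefficient of $z^\beta$ in $\mu_*v_{\mathrm{in}}$.

(2) By linearity we may assume that $v=z^\alpha$. Let $\chi$ be the indicator function of the run from $(\mathrm{start},\alpha)$. It satisfies \eqref{eq:flow}. Every monomial in the resulting solution records the counters at some step of the run, so the solution is $p$-bounded.
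\end{proof}

The next lemma is a form of the standard simulation of Turing machines by counter machines \cite{Min}, \cite{FMR}. For $l\geq1$, put
\[
\Delta_l:=\{\alpha\in\N^l\mid \alpha_1\geq1,\ \alpha_i\leq\alpha_1\text{ for all }i\}.
\]

\begin{lem}\label{lem:turing}
Let $\mu$ be a partial map on $\N^l$ with domain contained in $\Delta_l$, such that the entries of $\mu(\alpha)$ are at most $\alpha_1$. Suppose that on input $\alpha\in\Delta_l$ a Turing machine computes $\mu(\alpha)$, or reports that it is undefined, in space $O(\log n)$, where $n=\alpha_1+1$. Then for every large $k$ there is a counter machine with $k$ counters that computes $\mu$ on $\N^l=\N^l\times\{0\}\subseteq\N^k$. On each input $\alpha\in\Delta_l$, it halts and keeps all counters at most $n-1$.
\end{lem}

\begin{proof}
Using a spare counter, a machine can copy a counter or compare two counters without exceeding the values involved. It can therefore reject inputs outside $\Delta_l$ and keep a copy of $n-1$.

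For a fixed $e$, it can store a register with values in $[0,n^e)$ as $e$ digits in base $n$. It can increment such a register, decrement it, and test it for zero, because carrying requires only comparisons with $n-1$ and copies of $n-1$. With a spare register it can then multiply by a constant and divide by a constant with remainder.

Store the parts of the Turing tape to the left and to the right of the head in two registers, as numerals whose base is the size of the alphabet. By the space bound, these are less than $n^e$ for a suitable $e$. A step of the Turing machine uses only the operations above, and so does conversion to and from binary. At the end, the machine either rejects, or writes the output, clears the other counters, and accepts.
\end{proof}

\begin{thm}\label{thm:simulate}
Let $\Sigma$ be linearly definable. Then there is an elementary system that has a $p$-bounded solution if and only if $p\in\Sigma$.
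\end{thm}

\begin{proof}
Let $d$ and $A_n$ be as in Definition \ref{def:lindef}, and put $l=2d+2$. For $n\geq2$, $0\leq i,j<n^d$, and $0\leq r<n$, let $\langle n,j,i,r\rangle$ be the vector consisting of $n-1$, the $d$ digits of $j$ in base $n$, the $d$ digits of $i$ in base $n$, and $r$. These vectors are exactly the elements of $\Delta_l$. Define four partial maps, undefined wherever no value is given:
\begin{align*}
\sigma\langle n,j,i,r\rangle&=\langle n,j,i',r'\rangle,
  &&\text{where } i'n+r'\equiv in+r+1 \pmod{n^{d+1}},\\
\rho\langle n,j,i,r\rangle&=\langle n,0,i,0\rangle
  &&\text{if } r<a_n(i,j),\\
\tau\langle n,0,0,r\rangle&=\langle n,0,0,0\rangle,\\
\varepsilon\langle n,0,0,0\rangle&=(0,\dots,0).
\end{align*}
Lemma \ref{lem:turing} applies to each of them, with a common value of $k$. Combine the four systems given by Lemma \ref{lem:flow}, using disjoint sets of unknowns except for a common input $\eta$. Require that $\eta$ involve only $z_1,\dots,z_l$, and that the four outputs be $\eta$, $0$, $0$, and $1$. By Lemma \ref{lem:flow}(1), every solution satisfies
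\begin{equation}\label{eq:four}
\sigma_*\eta=\eta,\qquad\rho_*\eta=0,\qquad\tau_*\eta=0,\qquad\varepsilon_*\eta=1 .
\end{equation}

Suppose that there is a $p$-bounded solution. By the first equation, the exponents of $\eta$ lie in $\Delta_l$, and the coefficient at $\langle n,j,i,r\rangle$ does not depend on $i$ or $r$. Call it $\xi(n,j)$. Since the solution is $p$-bounded, $\xi(n,j)=0$ for $n>p$. The other three equations become
\[
\sum_j a_n(i,j)\,\xi(n,j)=0,\qquad n\,\xi(n,0)=0,\qquad\sum_{n=2}^p\xi(n,0)=1 .
\]
The middle equation gives $\xi(n,0)=0$ for $n<p$, so $\xi(p,0)=1$. The first equation with $n=p$ now shows that $p\in\Sigma$.

Conversely, let $A_p\xi=0$ with $\xi_0=1$, and put
\[
\eta=\sum_{j,i,r}\xi_j\,z^{\langle p,j,i,r\rangle}.
\]
The same computation shows that $\eta$ satisfies \eqref{eq:four}. On every exponent of $\eta$, the four machines halt and keep their counters at most $p-1$. Lemma \ref{lem:flow}(2) gives $p$-bounded solutions of the four systems with input $\eta$. By Lemma \ref{lem:flow}(1) and \eqref{eq:four}, they have the required outputs.
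\end{proof}

This completes the proof of Theorem \ref{thm:A}. All of the constructions are effective. The ideal in Theorem \ref{thm:A}(3) can be computed from $d$, the Turing machine in Definition \ref{def:lindef}, and the constant in its space bound.

\section{Applications of the Classification}\label{sec:apps}

We now give examples of F-pure sets and prove Theorems \ref{thm:B} and \ref{thm:C}.

\subsection{Examples and Complements}

\begin{cor}\label{cor:linspace}
Let $\Sigma$ be a set of primes. If a Turing machine decides whether $n\in\Sigma$ in space $O(\log n)$, then $\Sigma$ is the F-pure set of an ideal as in Theorem \ref{thm:A}(3).
\end{cor}

\begin{proof}
Take $d=1$. Let $a_n(0,0)=1$ if $n\notin\Sigma$, and let all other entries be zero.
\end{proof}

Trial division runs in space $O(\log n)$. So the corollary applies to the Mersenne primes, the Fermat primes, the twin primes, and the primes in any arithmetic progression.

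\begin{cor}
The complement of an F-pure set in the set of all primes is an F-pure set.
\end{cor}

\begin{proof}
The system $A_p\xi=0$ has no solution with $\xi_0=1$ if and only if the basis vector $e_0$ lies in the image of the transpose $A_p^{\mathsf T}$. The complement is therefore defined by the matrices $(-e_0\mid A_n^{\mathsf T})$, reduced modulo $n$ and padded with zeros.
\end{proof}

\subsection{F-Pure Type Is Undecidable}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Given $I$ and $p$, F-purity is decidable by Theorem \ref{thm:fedder}(2). So dense F-pure type is a $\Pi^0_2$ property, and open F-pure type is a $\Sigma^0_2$ property.

The set of Turing machines that halt on every input is $\Pi^0_2$-complete \cite[Chapter IV]{Soa}. Given a machine $M$, let $M'$ run $M$ on the inputs $0,1,2,\dots$ in turn, passing through a marked state each time $M$ halts. Let $\Sigma_M$ be the set of primes $p$ such that $M'$ is in the marked state after exactly $\lfloor\log_2p\rfloor$ steps. By Bertrand's postulate, every positive integer equals $\lfloor\log_2p\rfloor$ for some prime $p$, and it does so for only finitely many. Hence $\Sigma_M$ is infinite if and only if $M$ halts on every input.

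Both $\Sigma_M$ and its complement in the primes are decidable in space $O(\log n)$, with a constant computable from $M$. Corollary \ref{cor:linspace} therefore effectively produces two ideals. The first has dense F-pure type if and only if $M$ halts on every input. The second has open F-pure type if and only if $M$ fails to halt on some input.

For the last assertion, apply Corollary \ref{cor:linspace} to the set of primes $p$ such that $M$ halts on the empty input within $\log_2p$ steps. This set is cofinite if $M$ halts, and it is empty otherwise. If $b$ existed, then testing the resulting ideal $I$ at one prime $p>b(I)$ would solve the halting problem.
\end{proof}

\subsection{The Complexity of Fedder's Criterion}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $f_1,\dots,f_m$ be the given forms, in $N$ variables. By Theorem \ref{thm:fedder}(2), we must decide whether $f_iu=\sum_jh_{ij}f_j^p$ has a solution in which $u$ is a form of degree $N(p-1)$ whose coefficient of $(X_1\cdots X_N)^{p-1}$ is $1$. We may take $\deg h_{ij}\leq N(p-1)+4$. This is a linear system over $\Fp$ of exponential size, and its entries are computable in polynomial time. Ranks of matrices over $\Fp$ can be computed in space polylogarithmic in their size \cite{Mul}, \cite{Bor}. So the problem lies in PSPACE.

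For hardness, fix a Turing machine that always halts and uses polynomial space, and fix an input word. Build a counter machine with one counter for each pair consisting of a tape cell and a symbol. This counter is $1$ if the cell holds the symbol and $0$ otherwise. The states record the Turing state and the position of the head. The counter machine first writes the input word, then simulates the computation, and clears its counters before accepting. It has polynomial size, and on the run from the zero vector its counters never exceed $1$.

Add the conditions $v_{\mathrm{in}}=1$ and $v_{\mathrm{out}}=1$ to the system of Lemma \ref{lem:flow}. The result has a $p$-bounded solution if and only if the word is accepted. Theorem \ref{thm:encode} and Lemma \ref{lem:groebner} convert it in polynomial time into an ideal of the required kind.
\end{proof}

\section{Further Questions}\label{sec:questions}

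The rings of Setup \ref{setup} are reducible, and the domains obtained from them in Proposition \ref{prop:domain} are not normal. Our results therefore say nothing about the conjectured equivalence between log canonicity and dense F-pure type for normal $\Q$-Gorenstein rings. We do not know which sets of primes are F-pure sets of normal rings, or whether dense F-pure type is decidable for them. The same questions arise for Cohen--Macaulay rings.

The dimension of our rings grows with the size of the machine being simulated. It would be interesting to know whether open F-pure type is undecidable in some fixed dimension, and if so, what the least such dimension is.

\end{document}
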